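\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\rL}{\mathrm L}
\newcommand{\rE}{\mathrm E}
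\newcommand{\rH}{\mathrm H}
\newcommand{\bS}{\mathbb S}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sfin}{\cS_*^{\mathrm{fin}}}
\newcommand{\lrar}{\longrightarrow}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tri}{Tri}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\BMod}{BMod}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\RMod}{RMod}
\DeclareMathOperator{\IbMod}{IbMod}
\DeclareMathOperator{\IlMod}{IlMod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\id}{id}

\title[Quillen cohomology of operads over an arbitrary base]{Quillen cohomology of operads over an arbitrary base, and the range of the Quillen principle}
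\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Quillen cohomology of an operad is corepresented by its cotangent complex. Hoang computed this complex in terms of infinitesimal bimodules, under several conditions on the base category and a goodness hypothesis on the operad. We prove the formula for every $\infty$-operad enriched in any presentably symmetric monoidal $\infty$-category, with no further hypothesis.

For the operad $\rE_n$, a fiber sequence known as the Quillen principle relates the cotangent complex to the Hochschild complex. We give a necessary and sufficient condition for a unital operad in spaces with invertible unary operations to have such a sequence. The framed little discs operads satisfy it. A reduced operad that satisfies it has, over each field, the homology operad of some $\rE_n$. We also prove an unstable form of the principle over any base, which extends the delooping theorem of Ducoulombier and Turchin to arbitrary targets.
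\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{An overview of the subject}

Following Quillen \cite{Quillen} and Lurie \cite{HA}, each object $A$ of a presentable $\infty$-category $\cC$ carries a cohomology theory of its own. The coefficients are the objects of the \textbf{tangent category} $\cT_A\cC=\Sp(\cC_{/A})$. The theory is corepresented by the \textbf{cotangent complex} $\rL_A=\Sigma^\infty_+A$, so that the \textbf{Quillen cohomology groups} are
\[ \rH^n_Q(A;M)=\pi_0\Map_{\cT_A\cC}(\rL_A,M[n]). \]
To compute them, one needs a concrete model for $\cT_A\cC$ and a description of $\rL_A$ in that model. Harpaz, Nuiten and Prasma \cite{HNPcot} provided both for enriched categories. For enriched operads, the model is built from the category $\IbMod(\cP)$ of infinitesimal bimodules.

\begin{thm}[Hoang {\cite[Theorems 1.2.2, 1.2.4]{Hoang}}]\label{t:hoang}
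Let $\mathbf S$ be an abundant symmetric monoidal model category and $\cP$ a good cofibrant $C$-colored operad in $\mathbf S$. Then $\cT_\cP\Op(\mathbf S)\simeq\cT_\cP\IbMod(\cP)$, and $\rL_\cP[1]$ corresponds to a prespectrum with terms $\cP\circ \mathrm S^n_C$, where $\mathrm S^n_C$ is the collection of $n$-spheres in arity one.
\end{thm}

Here \emph{abundant} stands for a list of conditions, among them right properness, differentiability, homotopy compactness of the unit and Lurie's invertibility hypothesis. \emph{Goodness} is a hypothesis taken from Dwyer--Hess \cite{DH}. It is checked in \cite{Hoang} for simplicial sets, simplicial modules, connective rational chain complexes, and operads induced from these. More recently, Harpaz and Hoang \cite{HH} treated connective dg operads. These results leave out unbounded dg operads, general operads in spectra, and bases such as $K(n)$-local spectra, whose unit is not compact. Our first purpose is to remove all of these restrictions.

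Our second subject is the \textbf{Quillen principle}. Francis \cite{Francis} and Lurie \cite[Theorem 7.3.5.1]{HA} related the cotangent complex of an $\rE_n$-algebra to its Hochschild complex by a fiber sequence. Hoang \cite[Theorem 1.2.13]{Hoang} found such a sequence for the topological operad $\rE_n$ itself; see \cite{Hoang1} for its consequences for algebras and \cite{HH} for the dg version. We ask for which operads the sequence exists, and what remains of it before stabilization.

\subsection{Main statements}

Throughout, $\cV$ is a presentably symmetric monoidal $\infty$-category, and $\Op(\cV)$ is the $\infty$-category of $\cV$-enriched $\infty$-operads of Chu--Haugseng \cite{CH}. By their rectification theorem, it agrees with the homotopy theory of strict operads for simplicial sets, symmetric spectra and chain complexes over a field of characteristic zero. All our statements are $\infty$-categorical.

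\subsubsection{\textbf{The cotangent complex of an arbitrary enriched operad.}}

Any object of $\Op(\cV)$ is presented by an operad $\cP\in\Op_C(\cV)$ with a set of colors $C$.

\begin{thm}[\ref{t:tangent}, \ref{t:cotangent}]\label{t:A}
For every $\cV$ and every $\cP\in\Op_C(\cV)$, the restriction functors induce equivalences
\[ \cT_\cP\Op(\cV)\simeq\cT_\cP\Op_C(\cV)\simeq\cT_\cP\BMod(\cP)\simeq\cT_\cP\IbMod(\cP). \]
They carry $\rL_\cP$ to $\widetilde\rL_\cP[-1]$, where $\widetilde\rL_\cP$ is the spectrum associated to the prespectrum of bimodules $S^n\otimes\cP$, whose underlying left modules are $\cP\circ\mathrm S^n_C$. Hence
\[ \rH^n_Q(\cP;M)\cong\pi_0\Map_{\cT_\cP\IbMod(\cP)}(\widetilde\rL_\cP,M[n+1]). \]
At $\bar c=(c_1,\dots,c_m;c)$ we have $\widetilde\rL_\cP(\bar c)\simeq(\rL_{\cP(\bar c)})^{\oplus m}$, where $\rL_{\cP(\bar c)}$ is the cotangent complex of the object $\cP(\bar c)\in\cV$. If $\cV$ is stable, then $\cT_\cP\Op(\cV)\simeq\IbMod(\cP)$ and $\rL_\cP[1]$ has levels $\cP(\bar c)^{\oplus m}$.
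\end{thm}

The shift comes from the following unstable statement. Its proof shows that, in its $\infty$-categorical form, the goodness hypothesis always holds.

\begin{thm}[\ref{t:loop}]\label{t:B}
For a map $f:\cP\to\cQ$ of $\cV$-enriched operads, $\Omega_f\Map_{\Op(\cV)}(\cP,\cQ)$ is the union of those components of $\Map_{\BMod(\cP)}(\cP,f^*\cQ)$ that send each unit operation to an invertible operation.
\end{thm}

Deloopings of this kind go back to \cite{DH}. See \cite{Du,DTW} for topological operads and \cite{Hoang2} for related fiber sequences over model categories.

\subsubsection{\textbf{The range of the Quillen principle.}}

Let $\cP$ be an operad in spaces. Then $\cT_\cP\IbMod(\cP)\simeq\Fun(\Tw(\cP),\Sp)$, where $\Tw(\cP)$ is the twisted arrow $\infty$-category of \cite{Hoang}. Write $\cF_\cP$ for the functor corresponding to $\rL_\cP[1]$. The constant functor $\overline\bS$ is the Hochschild complex of $\cP$.

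Suppose that $\cP$ is \textbf{reduced}, meaning that it has one color and $\cP(0)\simeq\cP(1)\simeq*$. Let $\iota$ be the inclusion of the nullary operation in $\Tw(\cP)$. We say that $\cP$ satisfies the Quillen principle \textbf{with twist} $K\in\Sp$ if the counit $\iota_!\bS\to\overline\bS$ extends to a cofiber sequence
\[ \iota_!\bS\lrar\overline\bS\lrar K\otimes\cF_\cP. \]
Hoang's theorem is the case $\cP=\rE_n$, $K=\bS^n$. For $\mu\in\cP(k)$, let $\Ext(\mu)$ be the fiber over $\mu$ of the map $\cP(k+1)\to\cP(k)$ that forgets the last input.

\begin{thm}[\ref{t:criterion}, \ref{t:rigid}]\label{t:C}
Let $\cP$ be a reduced operad in spaces.
\begin{enumerate}
\item $\cP$ satisfies the Quillen principle with some twist if and only if, for every $k$ and $\mu\in\cP(k)$, the $k$ projections induce an isomorphism $\widetilde\rH_*(\Ext(\mu))\cong\widetilde\rH_*(\cP(2))^{\oplus k}$.
\item In that case, for every field $\mathbf k$ there is an $n\in\{0,1,\dots,\infty\}$ such that $\rH_*(\cP;\mathbf k)\cong\rH_*(\rE_n;\mathbf k)$ as operads.
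\item If all the spaces $\cP(k)$ are simply connected, then $\cP$ satisfies the principle with twist $\bS^n$ if and only if $\rH_*(\cP;\ZZ)\cong\rH_*(\rE_n;\ZZ)$ as operads.
\end{enumerate}
\end{thm}

We prove (1) more generally for unital colored operads with invertible unary operations. The twist is then a local system. For the framed little discs it is the tautological sphere bundle. Finally, the principle has an unstable form.

\begin{thm}[\ref{t:unstable}, \ref{c:En}]\label{t:D}
Let $1\le n<\infty$ and regard $\rE_n$ as a $\cV$-enriched operad. For every map $f:\rE_n\to\cQ$ in $\Op(\cV)$, there is a fiber sequence
\[ \Omega^{n+1}_f\Map_{\Op(\cV)}(\rE_n,\cQ)\lrar\Map_{\IbMod(\rE_n)}(\rE_n,f^*\cQ)\lrar\Map_\cV(\one,f^*\cQ(0)). \]
\end{thm}

For spaces with $\cQ(0)\simeq\cQ(1)\simeq*$, this is the theorem of Ducoulombier--Turchin \cite{DT}, earlier announced by Dwyer and Hess. The analogue for $\rE_n$-algebras is \cite[Theorem 5.3.2.5]{HA}. We prove a version for all coherent reduced operads.

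Theorem \ref{t:C} has two limits. It determines the homology of the operads in question and not their homotopy type, and it concerns only operads in spaces.

\medskip
\underline{\textbf{Organization of the paper.}} In \S\ref{s:background} we fix the framework. In \S\ref{s:tangent} we compare the four tangent categories. In \S\ref{s:cotangent} we prove Theorem \ref{t:B} and complete the proof of Theorem \ref{t:A}. The Quillen principle is the subject of \S\ref{s:principle}.

\section{Background and notations}\label{s:background}

All categories are $\infty$-categories, and $\cS$ is the category of spaces. The unit of $\cV$ is $\one$.

\subsection{Enriched operads}\label{ss:operads}

We use the following results of Haugseng \cite[\S\S3--4]{Hau} and Chu--Haugseng \cite[\S\S2--3]{CH}.

\smallskip
(O1) There is a double $\infty$-category whose objects are spaces of colors and whose horizontal morphisms are collections in $\cV$. The horizontal endomorphisms of a set $C$ form a monoidal category $(\Coll_C(\cV),\circ,\cI_C)$. Each level of $M\circ N$ is the usual colimit, over a groupoid, of objects
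\[ M(d_1,\dots,d_k;c)\otimes N(\dots;d_1)\otimes\dots\otimes N(\dots;d_k). \]
So $\circ$ preserves all colimits in the first variable and sifted colimits in the second. A colimit-preserving symmetric monoidal functor of bases induces a monoidal functor on collections.

\smallskip
(O2) Algebras in this double category are called \textbf{flagged operads}, and form a category $\Op^{\mathrm{fl}}(\cV)$. Triples $(\cP,M,\cP')$ of two flagged operads and a bimodule form a category $\Tri(\cV)$. Passing to colors gives cartesian fibrations $\Op^{\mathrm{fl}}(\cV)\to\cS$ and $\Tri(\cV)\to\cS\times\cS$. Their cartesian morphisms are the \textbf{fully faithful} ones, that is, the levelwise equivalences. The fibers over $C$ and $(C,C)$ are the category $\Op_C(\cV)$ of algebras in $\Coll_C(\cV)$ and the category of bimodule triples in $\Coll_C(\cV)$.

Each of these two fibers is the category of inert-preserving functors over $\Fin_*$ from a fixed category to $\cV^\otimes$. It is therefore defined for any $\infty$-operad in place of $\cV^\otimes$, and its formation is compatible with pullbacks, full suboperads, adjunctions and diagram categories. Limits are computed on underlying collections.

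\smallskip
(O3) For a flagged operad $\cQ$ with space of colors $Y$, let $\Mor(\cQ)$ be the space of triples $(y,y',\one\to\cQ(y;y'))$. One calls $\cQ$ \textbf{complete} if the identities $Y\to\Mor(\cQ)$ identify $Y$ with the union of the components of invertible morphisms. The complete operads form a presentable reflective subcategory $\Op(\cV)$. The unit $\cQ\to\widehat\cQ$ is fully faithful and essentially surjective.

\smallskip
Choosing a $\pi_0$-surjection from a set to the space of colors shows that every complete operad is $\widehat\cP$ for some set $C$ and some $\cP\in\Op_C(\cV)$. We fix such a $\cP$. We write $\cT_\cP\Op(\cV)$ and $\rL_\cP$ for the tangent category and the cotangent complex of $\widehat\cP$.

\subsection{Tangent categories}\label{ss:tangent}

For a presentable $\cC$, let $\cT\cC\subseteq\Fun(\Sfin,\cC)$ be the category of excisive functors, and let $\lambda$ be the reflection onto it. The \textbf{base} functor $b:\cT\cC\to\cC$ evaluates at the point. The constant diagram functor $i$ is both left and right adjoint to $b$, and $\lambda$ does not change bases. The fiber of $b$ over $A$ is $\cT_A\cC$, and $\Omega^\infty$ is evaluation at $S^0$.

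Write $T\otimes A$ for the tensor of $A$ with an unpointed space $T$. Since $T=\Map_*(S^0,T)$, the Yoneda lemma gives
\begin{equation}\label{e:LA}
\rL_A\simeq\lambda(T\mapsto T\otimes A).
\end{equation}

\begin{dfn}
A \textbf{square-zero extension} of $\cV$ is a presentably symmetric monoidal category $\cW$ with a symmetric monoidal adjunction $i:\cV\rightleftarrows\cW:b$ satisfying two conditions. First, $b$ preserves colimits and the unit $\id\to bi$ is an equivalence. Second, writing $\bar E=ibE$, the square
\begin{equation}\label{e:sqz}
\begin{tikzcd}
\bar E\otimes\bar F\ar[r]\ar[d]&E\otimes\bar F\ar[d]\\
\bar E\otimes F\ar[r]&E\otimes F
\end{tikzcd}
\end{equation}
is a pushout for all $E,F\in\cW$.
\end{dfn}

By induction, such a $\cW$ has the following property.
\begin{itemize}
\item[$(\star)$] $E_1\otimes\dots\otimes E_k$ is the coproduct, under $\bar E_1\otimes\dots\otimes\bar E_k$, of the $k$ objects $\bar E_1\otimes\dots\otimes E_j\otimes\dots\otimes\bar E_k$.
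\end{itemize}

\begin{thm}[Harpaz--Nuiten--Prasma {\cite[\S2.2]{HNPk}}]\label{t:HNP}
For every presentably symmetric monoidal $\cV$, the localization $\lambda:\Fun(\Sfin,\cV)\to\cT\cV$ is compatible with the pointwise tensor product, and it makes $\cT\cV$ a square-zero extension of $\cV$.
\end{thm}

Thus $\cT\cV^\otimes$ is a full suboperad of $\Fun(\Sfin,\cV)^\otimes$. As in loc.\ cit., it follows from (O2) that
\begin{equation}\label{e:Talg}
\cT\Op_C(\cV)\simeq\Op_C(\cT\cV),\qquad \cT\BMod(\cP)\simeq\BMod(i\cP),
\end{equation}
and that on both categories the reflection $\lambda$ is computed on underlying collections.

\subsection{Operadic modules}

Let $\LMod(\cP)$, $\RMod(\cP)$ and $\BMod(\cP)$ be the categories of left modules, right modules and bimodules over $\cP$ in $\Coll_C(\cV)$.

\begin{lem}[cf.\ {\cite[\S5.2]{Hoang}}]\label{l:forget}
The forgetful functor $U:\BMod(\cP)\to\LMod(\cP)$ preserves colimits. In particular, $U(T\otimes\cP)\simeq\cP\circ(T\otimes\cI_C)$, and
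\[ (T\otimes\cP)(c_1,\dots,c_m;c)\simeq\cP(c_1,\dots,c_m;c)\otimes(T\otimes\one)^{\otimes m}. \]
\end{lem}
\begin{proof}
Bimodules are algebras for the monad $-\circ\cP$ on $\LMod(\cP)$. This monad preserves geometric realizations. It also preserves the colimit of any diagram induced from $\Coll_C(\cV)$, by (O1). Every diagram is the realization of its bar resolution, so the monad preserves all colimits, and hence so does $U$. The formulas follow because $\cP$ is the free left module on $\cI_C$.
\end{proof}

Let $\cV[\eps]$ be the quotient of $\Fun(\mathbb N,\cV)$, with Day convolution, by the weights $\ge2$. Its objects are pairs, and
\[ (X,M)\otimes(Y,N)=(X\otimes Y,\ M\otimes Y\sqcup X\otimes N). \]
It is a square-zero extension, with $iX=(X,\emptyset)$ and $b(X,M)=X$. Restriction along the map of monoids $(\mathbb N,+)\to([1],\max)$, $n\mapsto\min(n,1)$, gives a lax symmetric monoidal functor
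\[ \varphi:\cV^{[1]}\lrar\cV[\eps],\qquad (X\to M)\mapsto(X,M), \]
where $\cV^{[1]}$ has the pointwise tensor product. It is natural in $\cV$.

For a square-zero extension $\cW$, a subscript $\cP$ on a category of operads or modules in $\cW$ denotes the fiber of $b$ over $\cP$.

\begin{dfn}
Taking $\cW=\cV[\eps]$, the categories of \textbf{infinitesimal bimodules} and of \textbf{infinitesimal left modules} are
\[ \IbMod(\cP)=\BMod(i\cP)_\cP,\qquad \IlMod(\cP)=\LMod(i\cP)_\cP. \]
We denote an object $(\cP,N)$ by $N$. The \textbf{restriction} $\rho:\BMod(\cP)_{\cP/}\to\IbMod(\cP)$ applies $\varphi$ and then restricts scalars along $(\cP,\emptyset)\to(\cP,\cP)$. It is defined in the same way for left modules.
\end{dfn}

For an ordinary base category this is the usual definition: the weight one part of the left action consists of the partial compositions with $\cP$. Let $\cP\circ_{(1)}N$ be the weight one part of $i\cP\circ(\cI_C,N)$. This is the usual infinitesimal composite product, and it preserves colimits in $N$.

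\begin{lem}\label{l:free}
The forgetful functors $\IbMod(\cP)\to\RMod(\cP)$ and $\IlMod(\cP)\to\Coll_C(\cV)$ have left adjoints given by $N\mapsto\cP\circ_{(1)}N$. Both source categories are presentable, and their limits and colimits are computed on underlying collections.
\end{lem}
\begin{proof}
A right $i\cP$-module is a pair of right $\cP$-modules. For $N\in\RMod(\cP)$, the coproduct of the bimodules $i\cP$ and $i\cP\circ(\emptyset,N)$ has weight zero part $\cP$, and it has the required universal property. By Lemma \ref{l:forget}, its underlying left module is $i\cP\circ(\cI_C,N)$. The case of left modules is the same.

The forgetful functors to $\Coll_C(\cV)$ are conservative and preserve sifted colimits, so they are monadic. Their monads, $\cP\circ_{(1)}(-\circ\cP)$ and $\cP\circ_{(1)}-$, preserve colimits.
\end{proof}

Write $\Free(N)=\cP\circ_{(1)}(N\circ\cP)$. The functor $\rho$ preserves limits and sifted colimits, so it has a left adjoint $\Ind$.

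\begin{lem}\label{l:BC}
The functor $\Ind$ commutes with forgetting the right action, and with base change along a colimit-preserving symmetric monoidal functor $\cV\to\cV'$.
\end{lem}
\begin{proof}
Both operations preserve colimits and commute with $\rho$. In each case we obtain a mate transformation between colimit-preserving functors on $\IbMod(\cP)$. It suffices to test it on the objects $\cP\circ_{(1)}N$ with $N\in\RMod(\cP)$. Since $\rho$ does not change underlying right modules, $\Ind(\cP\circ_{(1)}N)\simeq\cP\sqcup(\cP\circ N)$. The same formula holds for left modules and over $\cV'$, and the mate is the resulting identification.
\end{proof}

\section{Operadic tangent categories}\label{s:tangent}

Consider the limit-preserving functors
\[ \Op(\cV)_{\widehat\cP/}\overset{R}{\lrar}\Op_C(\cV)_{\cP/}\lrar\BMod(\cP)_{\cP/}\overset{\rho}{\lrar}\IbMod(\cP), \]
where $R$ restricts the colors to $C$. We show that they induce equivalences on tangent categories. The proofs in \cite{Hoang} compute spectrifications as sequential colimits, which is why they need differentiability. The arguments below avoid such colimits.

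\subsection{The first equivalence}

The next proof uses an observation from \cite[Lemma 3.1.13]{HNPcot}: looping does not detect missing colors.

\begin{prop}\label{p:first}
The functor $R$ induces an equivalence $\cT_\cP\Op(\cV)\simeq\cT_\cP\Op_C(\cV)$.
\end{prop}
\begin{proof}
Completion $L$ is left adjoint to $R$, and the unit is an equivalence because completion maps are fully faithful. We regard $L$ and $R$ as functors between the pointed categories of objects over and under $\cP$ and $\widehat\cP$.

The counit $LR\cQ\to\cQ$ is a fully faithful map of complete operads. It is thus a cartesian morphism over a monomorphism of spaces of colors, and so it is a monomorphism. Hence $\Omega LR\cQ\to\Omega\cQ$ is an equivalence. For $G=\Omega L$ we obtain
\[ GR\simeq\Omega,\qquad RG\simeq\Omega. \]

The functor $G$ preserves finite limits. Indeed, for a finite diagram $\cE$, the map $\kappa:L(\lim\cE)\to\lim L\cE$ is inverted by $R$. So it is inverted by $GR\simeq\Omega$, and $\Omega\kappa$ is the comparison map for $G$.

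Therefore both $R$ and $G$ act on spectrum objects by postcomposition. The two composites are the loop functors of stable categories, which are equivalences. So $R$ induces an equivalence.
\end{proof}

\subsection{The second equivalence}

\begin{prop}\label{p:sqz}
For every square-zero extension $\cW$ of $\cV$, the restriction functor $\Op_C(\cW)_\cP\to\BMod(i\cP)_\cP$ is an equivalence.
\end{prop}
\begin{proof}
Put $A=i\cP$ and $\cN=\BMod(A)_\cP$. The relative composite product $\circ_A$ makes $\BMod(A)$ monoidal, and its algebras are the operads under $A$ \cite[3.4.1.7, 4.4.1.28, 4.4.3.12]{HA}. The functor $b$ is monoidal for this product, so its fiber $\cN$ is a monoidal category. By the adjunction $i\dashv b$, the object $A$ is initial in $\cN$ and in $\Op_C(\cW)_\cP$. The functor in the statement is therefore the forgetful functor $\Alg(\cN)\to\cN$. We show that the monoidal structure on $\cN$ is cocartesian.

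\smallskip
\noindent\textbf{Step 1: coproducts in $\cN$.} Call a span $E\leftarrow X\to F$ \emph{special} if its maps are counits $X\simeq\bar E\to E$ and $X\simeq\bar F\to F$. Given special spans in $\cW$ with pushouts $G_j=E_j\sqcup_{X_j}F_j$, property $(\star)$ gives
\[ \textstyle\bigotimes_jG_j\simeq\bigotimes_jE_j\ \sqcup_{\bigotimes_jX_j}\ \bigotimes_jF_j. \]
Indeed, both sides are the coproduct under $\bigotimes_jX_j$ of the products in which exactly one $X_j$ is replaced by $E_j$ or by $F_j$. By (O1), the monad $A\circ-\circ A$ therefore preserves pushouts of special spans of collections. It also takes special spans to special spans. By the bar resolution, the pushout of bimodules $N\sqcup_AN'$, for $N,N'\in\cN$, is then computed on underlying collections. It lies in $\cN$ and is the coproduct there.

\smallskip
\noindent\textbf{Step 2: the product $\circ_A$.} For collections $E$ and $F$ in $\cW$, the square \eqref{e:sqz} with $\circ$ in place of $\otimes$ is a pushout, because by (O1) it is levelwise a colimit of squares \eqref{e:sqz}. Take $E=N\circ A^{\circ k}$ and $F=N'$, and pass to the geometric realization in $k$. This shows that the maps
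\[ N\simeq N\circ_AA\lrar N\circ_AN'\longleftarrow A\circ_AN'\simeq N' \]
exhibit the middle term as $N\sqcup_AN'$ on underlying collections. By Step 1 it is the coproduct in $\cN$.

\smallskip
\noindent\textbf{Step 3: conclusion.} The unit and the product of $\cN$ preserve finite coproducts. So $\cN$ is a monoid in the category of categories with finite coproducts. That category is semiadditive, so each of its objects has a unique monoid structure. Thus $\cN$ carries the cocartesian monoidal structure, and $\Alg(\cN)\simeq\cN$ by \cite[2.4.3.9]{HA}.
\end{proof}

Taking $\cW=\cT\cV$ and using \eqref{e:Talg}, we obtain the second equivalence.

\begin{cor}\label{c:second}
Restriction induces an equivalence $\cT_\cP\Op_C(\cV)\simeq\cT_\cP\BMod(\cP)$.
\end{cor}

\subsection{The third equivalence}

The following is a form of the comparison theorem of \cite{HNPalg} that needs no differentiability.

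\begin{prop}\label{p:third}
The functor $\cT_\cP\Op_C(\cV)\to\cT_\cP\IbMod(\cP)$ is an equivalence.
\end{prop}
\begin{proof}
Proposition \ref{p:sqz} with $\cW=\cV[\eps]$ identifies $\IbMod(\cP)$ with $\Op_C(\cV[\eps])_\cP$. Under this identification the functor $\Op_C(\cV)_{\cP/}\to\IbMod(\cP)$ is induced by $\varphi$. Form the pullback of $\infty$-operads
\[ \cD=(\cT\cV)[\eps]\times_{\cT\cV\times_\cV\cV[\eps]}\cV. \]
Here $(\cT\cV)[\eps]$ maps to $\cT\cV$ by its weight zero part and to $\cV[\eps]$ by its base, while $X\in\cV$ maps to $(iX,\varphi(\id_X))$. An object of $\Op_C(\cD)$ over $\cP\in\Op_C(\cV)$ is an excisive diagram of operads in $\cV[\eps]$ with base $(\cP,\cP)$, whose weight zero part is constant. So the fiber of $\Op_C(\cD)$ over $\cP$ is $\cT_\cP\IbMod(\cP)$. The functor in the statement is induced by the map of $\infty$-operads over $\cV$
\[ \theta:\cT\cV\lrar\cD,\qquad E\mapsto\varphi(\bar E\to E). \]

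We check that $\theta$ is an equivalence. The objects of $\cD$ are the pairs $(\bar E,E)$, so $\theta$ is essentially surjective. Fix $E_1,\dots,E_k,F\in\cT\cV$ and a map $u:\bigotimes_jbE_j\to bF$, or equivalently a map $\bigotimes_j\bar E_j\to F$. The multimorphisms over $u$ in $\cT\cV$ are the extensions of this map to $\bigotimes_jE_j$. The multimorphisms over $u$ in $\cD$ are the $k$-tuples of extensions to the objects $\bar E_1\otimes\dots\otimes E_j\otimes\dots\otimes\bar E_k$. The map $\theta$ is restriction, which is an equivalence by $(\star)$.
\end{proof}

Propositions \ref{p:first} and \ref{p:third}, Corollary \ref{c:second} and the two-out-of-three property give the result of this section.

\begin{thm}\label{t:tangent}
For every $\cV$ and every $\cP\in\Op_C(\cV)$, the restriction functors
\[ \cT_\cP\Op(\cV)\lrar\cT_\cP\Op_C(\cV)\lrar\cT_\cP\BMod(\cP)\lrar\cT_\cP\IbMod(\cP) \]
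are equivalences.
\end{thm}

\section{Quillen cohomology of enriched operads}\label{s:cotangent}

\subsection{Every operad is good}

For algebra maps $f,g:A\to B$, let ${}_fB_g$ be $B$ with $A$ acting on the left through $f$ and on the right through $g$. A bimodule map $A\to{}_fB_g$ is \textbf{pointed} if it is equipped with a homotopy showing that it preserves the unit. Goodness of $A$ means that pointed maps $A\to{}_fB_g$ are the same as homotopies from $f$ to $g$. We deduce this from Lurie's description of module structures by endomorphism objects.

\begin{prop}\label{p:good}
Let $\cM$ be a monoidal category with geometric realizations, preserved by the product in each variable, and let $A,B\in\Alg(\cM)$. Let $X$ be the space of triples $(f,g,\psi)$ with $f,g:A\to B$ algebra maps and $\psi:A\to{}_fB_g$ a pointed bimodule map. Then $h\mapsto(h,h,h)$ is an equivalence $\Map_{\Alg(\cM)}(A,B)\to X$.
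\end{prop}
\begin{proof}
The map is a section of $(f,g,\psi)\mapsto g$, so it suffices to show that the fiber $X_g$ is contractible. Extend scalars on the right along $g$ \cite[4.6.2.17]{HA}. Then $\psi$ becomes a pointed map of $(A,B)$-bimodules ${}_gB\to{}_fB$. Since $B$ is the free right $B$-module on the unit, the pointing amounts to a homotopy from the underlying right module map to the identity of $B$.

Now $(A,B)$-bimodules are left $A$-modules in $\RMod_B(\cM)$ \cite[4.3.2.7]{HA}. Let $\cE$ be the fiber over $B$ of the forgetful functor from these to $\RMod_B(\cM)$. We have shown that $X_g$ is the space of pairs consisting of a map $f$ and a morphism ${}_gB\to{}_fB$ in $\cE$.

The algebra $B$ is an endomorphism object of $B\in\RMod_B(\cM)$. By \cite[4.7.1.41]{HA}, the functor $f\mapsto{}_fB$ is therefore an equivalence $\Map_{\Alg(\cM)}(A,B)\simeq\cE$. So $X_g$ is the space of paths starting at $g$, which is contractible.
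\end{proof}

\begin{thm}\label{t:loop}
Let $\cQ$ be complete and let $f:\cP\to\cQ$ be a map. There is a map
\[ \Omega_f\Map_{\Op(\cV)}(\widehat\cP,\cQ)\lrar\Map_{\BMod(\cP)}(\cP,f^*\cQ), \]
natural in $(\cQ,f)$, which takes the constant loop to $f$. It is an inclusion of components. Its image consists of the maps that send each $\id_c$ to an invertible endomorphism of $f(c)$.
\end{thm}
\begin{proof}
Let $\delta:\Op^{\mathrm{fl}}(\cV)\to\Tri(\cV)$ be the functor $\cQ\mapsto(\cQ,\cQ,\cQ)$. It preserves cartesian morphisms. Let $Y$ be the space of colors of $\cQ$, and consider the square
\[
\begin{tikzcd}
\Map_{\Op^{\mathrm{fl}}}(\cP,\cQ)\ar[r,"\delta"]\ar[d]&\Map_{\Tri}(\delta\cP,\delta\cQ)\ar[d]\\
\Map_{\Op^{\mathrm{fl}}}(\cI_C,\cQ)\ar[r,"\delta"]&\Map_{\Tri}(\delta\cI_C,\delta\cQ).
\end{tikzcd}
\]
The lower left corner is $Y^C$. Given $u:C\to Y$, we may compute the vertical fibers over $u$ and $\delta u$ using the cartesian morphisms $u^*\cQ\to\cQ$ and $\delta u^*\cQ\to\delta\cQ$. The map between these fibers is then the map of Proposition \ref{p:good}, for $\cM=\Coll_C(\cV)$, $A=\cP$ and $B=u^*\cQ$. So the square is a pullback.

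The fiber of the lower right corner over $(u,u')\in Y^C\times Y^C$ is $\prod_c\Map_\cV(\one,\cQ(uc;u'c))$. Thus the bottom map is the map of identities $Y^C\to\Mor(\cQ)^C$. By completeness, it is the inclusion of the components of invertible morphisms. So the top map is the inclusion of the preimage of these components.

The top map lies over $\Map_{\Op^{\mathrm{fl}}}(\cP,\cQ)^2$. Its map on fibers over $(f,f)$ is the map in the statement, since $\Map_{\Op^{\mathrm{fl}}}(\cP,\cQ)\simeq\Map_{\Op(\cV)}(\widehat\cP,\cQ)$.
\end{proof}

\subsection{The cotangent complex}

Let $\rL^b_\cP$ be the cotangent complex of $\cP\in\BMod(\cP)$, and let $\widetilde\rL_\cP$ be its image in $\cT_\cP\IbMod(\cP)$. By \eqref{e:LA} and \eqref{e:Talg}, $\widetilde\rL_\cP$ is the spectrum associated to the prespectrum $S^n\otimes\cP$. By Lemma \ref{l:forget}, the terms of this prespectrum have underlying left modules $\cP\circ\mathrm S_C^n$, where $\mathrm S^n_C=S^n\otimes\cI_C$.

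\begin{thm}\label{t:cotangent}
The equivalence $\cT_\cP\Op(\cV)\simeq\cT_\cP\IbMod(\cP)$ takes $\rL_\cP[1]$ to $\widetilde\rL_\cP$. For $\bar c=(c_1,\dots,c_m;c)$ we have
\[ \widetilde\rL_\cP(\bar c)\simeq(\rL_{\cP(\bar c)})^{\oplus m}\quad\text{in }\cT_{\cP(\bar c)}\cV. \]
If $\cV$ is stable, then $\cT_\cP\IbMod(\cP)\simeq\IbMod(\cP)$, and $\widetilde\rL_\cP$ becomes an infinitesimal bimodule with levels $\cP(\bar c)^{\oplus m}$.
\end{thm}
\begin{proof}
Let $\cQ$ be a complete operad over and under $\widehat\cP$. Apply Theorem \ref{t:loop} to $\cQ$ and to $\widehat\cP$, and take fibers. We obtain a natural inclusion of components
\begin{equation}\label{e:rel}
\Omega\Map_{/\widehat\cP}(\widehat\cP,\cQ)\lrar\Map_{\BMod(\cP)_{/\cP}}(\cP,R\cQ).
\end{equation}
Let $\Gamma_c(\cQ)$ be the monoid of endomorphisms of $c$ in $\cQ$ lying over $\id_c$. The map \eqref{e:rel} is an equivalence as soon as every $\Gamma_c(\cQ)$ is grouplike. Since $\Gamma_c$ preserves limits, $\Gamma_c(\Omega\cQ')\simeq\Omega\Gamma_c(\cQ')$, and this monoid is grouplike by the Eckmann--Hilton argument.

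Hence \eqref{e:rel} is an equivalence for $\cQ=\Omega^\infty M$, where $M\in\cT_\cP\Op(\cV)$. It then reads
\[ \Map(\rL_\cP[1],M)\simeq\Map(\rL^b_\cP,RM), \]
naturally in $M$. The first assertion follows from Theorem \ref{t:tangent} and the Yoneda lemma.

The reflection $\lambda$ is symmetric monoidal and is computed on underlying collections. So \eqref{e:LA} and Lemma \ref{l:forget} give
\[ \widetilde\rL_\cP(\bar c)\simeq i\cP(\bar c)\otimes(\rL_\one)^{\otimes m}\quad\text{in }\cT\cV. \]
By $(\star)$ we have $(\rL_\one)^{\otimes m}\simeq(\rL_\one)^{\oplus m}$ in $\cT_\one\cV$. By \eqref{e:LA} we have $iX\otimes\rL_\one\simeq\rL_X$ for $X\in\cV$. This proves the formula.

If $\cV$ is stable, then so is $\IbMod(\cP)$, by Lemma \ref{l:free}. For a stable $\cC$, taking the fiber of $\Omega^\infty E\to A$ is an equivalence $\cT_A\cC\simeq\cC$, and it sends $\rL_A$ to $A$. This gives the last assertion.
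\end{proof}

This completes the proof of Theorem \ref{t:A}.

\section{The Quillen principle}\label{s:principle}

In this section $\cP$ is an operad in spaces. We write $\cP_\cV$ for its base change along $\cS\to\cV$. For a space $X$, let $SX$ be the cofiber of $X_+\to S^0$, that is, its unreduced suspension. We use the convention $\widetilde\rH_{-1}(\emptyset)=\ZZ$.

\subsection{Additive functors on the twisted arrow category}

By Lemma \ref{l:free}, the evaluation functors on $\IbMod(\cP)$ are corepresentable, preserve colimits and are jointly conservative. So $\IbMod(\cP)\simeq\Fun(\mathbf{Ib}^\cP,\cS)$. The formula for $\Free$ shows that the space of maps from $(c_1,\dots,c_k;c)$ to $(d_1,\dots,d_l;d)$ in $\mathbf{Ib}^\cP$ is
\begin{equation}\label{e:Ib}
\coprod_{\alpha:\langle l\rangle\to\langle k\rangle}\cP\bigl(c,\{d_j\}_{\alpha(j)=0};d\bigr)\times\prod_{i=1}^k\cP\bigl(\{d_j\}_{\alpha(j)=i};c_i\bigr),
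\end{equation}
where $\alpha$ ranges over maps of finite pointed sets and $j$ over $\{1,\dots,l\}$.

As in \cite[\S6.2]{Hoang}, let $\Tw(\cP)\to\mathbf{Ib}^\cP$ be the left fibration classified by $\cP$. Its objects are the operations of $\cP$. The space $\Map(\mu,\nu)$ is the fiber over $\nu$ of the map from \eqref{e:Ib} given by acting on $\mu$. We have $\IbMod(\cP)_{/\cP}\simeq\Fun(\Tw(\cP),\cS)$, and hence $\cT_\cP\IbMod(\cP)\simeq\Fun(\Tw(\cP),\Sp)$. Let $\cF_\cP$ be the functor corresponding to $\widetilde\rL_\cP$.

From now on $\cP$ is \textbf{unital}: each $\cP(;c)$ is contractible, with point $\mu_c$. Let $\iota:\Tw_0\to\Tw(\cP)$ be the full subcategory of nullary operations. By \eqref{e:Ib}, it is equivalent to the underlying category $\cP_1$. Let $\gamma:\Tw_1\to\Tw(\cP)$ be the subcategory of unary operations and of morphisms over the identity of $\langle1\rangle$.

Let $\mu$ have arity $k$ and output $d$. Inserting nullary operations in all inputs gives a morphism $\mu\to p\mu=\mu_d$. By \eqref{e:Ib}, this defines a left adjoint $p$ to $\iota$. Inserting them in all inputs but the $i$th gives a morphism $r_i:\mu\to\mu^i$ to a unary operation. For a unary operation $u$, splitting \eqref{e:Ib} according to $\alpha(1)$ gives
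\begin{equation}\label{e:split}
\Map(\mu,u)\simeq\Map(p\mu,u)\sqcup\coprod_{i=1}^k\Map_{\Tw_1}(\mu^i,u).
\end{equation}

\begin{dfn}
A functor $G$ from $\Tw(\cP)$ to $\cS_*$ or $\Sp$ is \textbf{normalized} if it vanishes on $\Tw_0$. It is \textbf{additive} if $(r_i):G(\mu)\to\prod_iG(\mu^i)$ is an equivalence for all $\mu$. Additive functors are normalized.
\end{dfn}

The next lemma develops the use in \cite[\S6.3]{Hoang} of right Kan extension from the identity operation.

\begin{lem}\label{l:additive}
If $F$ is normalized and $G$ is additive, then $\Map(F,G)\to\Map(\gamma^*F,\gamma^*G)$ is an equivalence.
\end{lem}
\begin{proof}
Let $y_\mu$ be the cofiber of $\Map(p\mu,-)_+\to\Map(\mu,-)_+$, or its suspension spectrum in the stable case. It is normalized, because $p$ is left adjoint to $\iota$. It corepresents evaluation at $\mu$ on normalized functors. So the $y_\mu$, with their shifts in the stable case, generate the normalized functors under colimits.

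Both sides take colimits in $F$ to limits, so we may assume that $F=y_\mu$. By \eqref{e:split}, $\gamma^*y_\mu$ is the coproduct of the functors on $\Tw_1$ corepresented by the $\mu^i$. The map in question is then $(r_i):G(\mu)\to\prod_iG(\mu^i)$.
\end{proof}

\begin{lem}\label{l:Fadd}
For a pointed space $T$, the object $\rho(T\otimes\cP)$ over and under $\cP$ corresponds to an additive functor $\Tw(\cP)\to\cS_*$, whose restriction to $\Tw_1$ is constant at $T$. The functor $\cF_\cP$ is additive, and $\gamma^*\cF_\cP$ is constant at $\bS$.
\end{lem}
\begin{proof}
By Lemma \ref{l:forget}, the value at an operation $\mu$ of arity $k$ is $T^k$, naturally in the unpointed space $T$. By the Yoneda lemma, the natural map $r_i:T^k\to T$ is one of the projections.

To see which one, take $T=\{1,\dots,k\}$. The point $(1,\dots,k)\in T^k$ is $\mu(x_1,\dots,x_k)$, where $x_j$ is a unit operation in the $j$th copy of $\cP$. The nullary levels of $T\otimes\cP$ are contractible. So inserting nullary operations in all inputs but the $i$th gives $\mu^i(x_i)$, and $r_i$ is the $i$th projection.

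The restriction to $\Tw_1$ is constant because the identity functor of $\cS$ has a contractible space of endomorphisms. Finally, $\cF_\cP$ is obtained by linearizing in $T$, and linearization of functors to spaces preserves finite products.
\end{proof}

\subsection{A criterion for the Quillen principle}

Let $\Ext:\Tw(\cP)\to\cS$ be the left Kan extension along $\iota$ of the constant functor at a point. So $\Ext(\mu)$ is the space of extensions of $\mu$ by one more input. If $\cP$ is reduced, with nullary operation $\mu_0$, then $\Ext(\mu)=\Map(\mu_0,\mu)$ is the fiber of $\cP(k+1)\to\cP(k)$, and $\Ext$ corresponds to the map $\Free(\mu_0)\to\cP$.

Let $\cH_\cP$ be the cofiber of the counit $\iota_!\bS\to\overline\bS$. It is normalized, and $\cH_\cP(\mu)=\Sigma^\infty S\Ext(\mu)$.

\begin{dfn}
A unital operad $\cP$ satisfies the \textbf{Quillen principle with twist} $K:\cP_1\to\Sp$ if $\cH_\cP\simeq p^*K\otimes\cF_\cP$.
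\end{dfn}

\begin{thm}\label{t:criterion}
Let $\cP$ be unital, with all unary operations invertible. Then $\cP$ satisfies the Quillen principle with some twist if and only if, for every operation $\mu$, the map
\begin{equation}\label{e:Q}
(r_i):\widetilde\rH_*(\Ext(\mu);\ZZ)\lrar\bigoplus_i\widetilde\rH_*(\Ext(\mu^i);\ZZ)
\end{equation}
is an isomorphism. The twist is then $K(c)=\Sigma^\infty S\Ext(\id_c)$.
\end{thm}
\begin{proof}
The values of $\cH_\cP$ are connective, so \eqref{e:Q} says exactly that $\cH_\cP$ is additive. The functor $p$ inverts each $r_i$. So $p^*K\otimes\cF_\cP$ is additive for every $K$, by Lemma \ref{l:Fadd}. This proves necessity.

Since $\cP_1$ is a groupoid, \eqref{e:Ib} shows that $p\gamma:\Tw_1\to\cP_1$ is an equivalence. So there is a unique $K$ with $\gamma^*\cH_\cP\simeq\gamma^*p^*K\simeq\gamma^*(p^*K\otimes\cF_\cP)$, and it has the stated values. By Lemma \ref{l:additive}, this equivalence extends to a map $\cH_\cP\to p^*K\otimes\cF_\cP$. If $\cH_\cP$ is additive, this is a map of additive functors that is an equivalence on unary operations. It is therefore an equivalence.
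\end{proof}

\begin{example}\label{ex:discs}
For $\rE_n$, the space $\Ext(\mu)$ is the complement of $k$ points in $\RR^n$, and $r_i$ fills in all the points but the $i$th \cite{FN}. So \eqref{e:Q} is an isomorphism, and we recover Hoang's theorem with $K=\bS^n$. For $\rE_\infty$ the condition holds with $K=0$.

Now let $\cP=\rE_n\rtimes G$ be the framed little discs operad associated to a homomorphism $G\to\mathrm O(n)$. Then $\cP_1\simeq BG$, and $\Ext(\mu)$ is the fiber of $\cP(k+1)\to\cP(k)$ modulo the framing of the new disc. This is again the complement of $k$ points, and $G$ acts on $\Ext(\id)\simeq S^{n-1}$ by rotations. We obtain a cofiber sequence
\[ \iota_!\bS\lrar\overline\bS\lrar p^*\bS^{\xi}\otimes\rL_\cP[1], \]
where $\bS^\xi$ is the sphere bundle of the tautological vector bundle $\xi$ over $BG$.
\end{example}

\begin{cor}
If a reduced operad $\cP$ satisfies the Quillen principle with twist $K$, then for every $\cV$ there is a cofiber sequence in $\cT_{\cP_\cV}\IbMod(\cP_\cV)$
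\[ \Sigma^\infty_+\Free(\mu_0)\lrar\Sigma^\infty_+\cP_\cV\lrar K\otimes\widetilde\rL_{\cP_\cV}. \]
\end{cor}
\begin{proof}
Base change induces colimit-preserving functors on tangent categories that commute with $\Sigma^\infty_+$. By Lemma \ref{l:BC} they commute with $\Ind$, which is inverse to $\rho$ on tangent categories. So $\widetilde\rL_\cP$ is sent to $\widetilde\rL_{\cP_\cV}$, and the sequence is the image of the one for $\cP$.
\end{proof}

\subsection{The homology of the operads that satisfy the principle}

Let $\cP$ be reduced. We have allowed the twist to be any spectrum. We now show that it is at most one-dimensional over each field, and that it determines the homology of $\cP$.

\begin{thm}\label{t:rigid}
Let $\cP$ be a reduced operad.
\begin{enumerate}
\item Suppose that $\cP$ satisfies the Quillen principle with twist $K$, and let $\mathbf k$ be a field. Then $\rH_*(K;\mathbf k)$ has dimension at most one. If $n$ is its degree, with $n=\infty$ when it vanishes, then $\rH_*(\cP;\mathbf k)\cong\rH_*(\rE_n;\mathbf k)$ as operads.
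\item If $\cP$ satisfies the principle with twist $\bS^n$, then $\rH_*(\cP;\ZZ)\cong\rH_*(\rE_n;\ZZ)$ as operads.
\item If each $\cP(k)$ is simply connected and $\rH_*(\cP(k);\ZZ)$ is free of total rank $k!$, then $\cP$ satisfies the principle. The twist is $\bS^n$, where $n-1$ is the degree of $\widetilde\rH_*(\cP(2);\ZZ)$.
\end{enumerate}
\end{thm}

Since $\rH_*(\rE_n(k);\ZZ)$ is free of rank $k!$ for $1\le n<\infty$ \cite{Cohen}, this completes Theorem \ref{t:C}.

We first set up some notation. If $\cP(2)$ is empty, then so is $\cP(k)$ for all $k\geq2$. In that case $\cP\simeq\rE_0$, $K\simeq\bS$, and there is nothing to prove. So assume that $\cP(2)$ is nonempty.

Take coefficients in a field, or in $\ZZ$ when $\rH_*(\cP(2);\ZZ)$ is free. Put $h(k)=\rH_*(\cP(k))$ and $E=\widetilde\rH_*(\cP(2))$, and let $\sigma$ be the involution of $\cP(2)$. Let $\partial:\cP(k+1)\to\cP(k)$ forget the last input, and let $\pi_{ij}$ forget all inputs but $i<j$. For $1\le i\le k$, define
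\begin{gather*}
q_i=(\partial,\pi_{i,k+1}):\cP(k+1)\lrar\cP(k)\times\cP(2),\\
s_i:\cP(k)\times\cP(2)\lrar\cP(k+1),\qquad s_i(x,y)=x(1,\dots,y(i,k+1),\dots,k).
\end{gather*}
Then $q_is_i\simeq\id$, while for $j\ne i$ the map $q_js_i$ factors through the projection to $\cP(k)$. In particular $\partial$ has a section. With $N(k)=\ker(\partial_*)\subseteq h(k+1)$, we obtain maps
\begin{equation}\label{e:sq}
\bigoplus_{i=1}^kh(k)\otimes E\overset{s}{\lrar}N(k)\overset{q}{\lrar}\bigoplus_{i=1}^kh(k)\otimes E,\qquad qs=\id.
\end{equation}
The maps $q_i$ lie over $\cP(k)$ and induce $r_i$ on fibers. So, up to a shift by one, $q$ is the map induced in homology by the colimit over $\mu\in\cP(k)$ of
\begin{equation}\label{e:param}
(r_i):\cH_\cP(\mu)\lrar\cH_\cP(\id)^{\oplus k}.
\end{equation}

\begin{proof}[\underline{Proof of Theorem \ref{t:rigid}}]
In (1) and (2), the map \eqref{e:param} is an equivalence, and $K=\Sigma^\infty S\cP(2)$. So $q$ and $s$ are inverse isomorphisms for every $k\geq1$, and $\rH_*(K)$ is a shift of $E$.

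\smallskip
\noindent\textbf{Step 1: $E$ has rank at most one.} Define $t:\cP(2)\times\cP(2)\to\cP(3)$ by $t(x,y)=x(y(1,2),3)$. For homogeneous $a,b\in E$, put $w=t_*(a\otimes b)$. We have $\partial t(x,y)=y$, so $w\in N(2)$. Also $q_1t(x,y)=q_2t(x,y)=(y,x)$. Since $w=sq(w)$, we get
\[ w=(-1)^{|a||b|}\bigl(s_{1*}(b\otimes a)+s_{2*}(b\otimes a)\bigr). \]
Apply $\pi=(\pi_{13},\pi_{23}):\cP(3)\to\cP(2)\times\cP(2)$. Up to homotopy,
\[ \pi t(x,y)=(x,x),\qquad \pi s_1(x,y)=(y,\sigma x),\qquad \pi s_2(x,y)=(x,y). \]
The first map kills $a\otimes b$, because $b$ is a reduced class. We conclude that
\begin{equation}\label{e:key}
(-1)^{|a||b|}\,a\otimes\sigma b+b\otimes a=0\quad\text{in }E\otimes E.
\end{equation}
This is impossible if $a$ and $b$ are linearly independent, so $E$ has rank at most one. If $a$ generates $E$ and has degree $n-1$, then \eqref{e:key} with $b=a$ gives $\sigma a=(-1)^na$.

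\smallskip
\noindent\textbf{Step 2: the coalgebra $h(2)$.} We claim that $h(2)\cong\rH_*(\rE_n(2))$ as coalgebras with involution. This is clear if $E=0$ and $n=\infty$. If $2\le n<\infty$, then $\cP(2)$ is connected and $a$ is primitive, and $(-1)^n$ is the degree of the antipodal map of $S^{n-1}$. If $n=1$, then $\cP(2)$ has two components. Step 1 with rational coefficients shows that $\sigma$ exchanges them. So $h(2)$ has a basis of two grouplike elements exchanged by $\sigma$, as for $\rE_1$.

\smallskip
\noindent\textbf{Step 3: $h(2)$ determines $h$.} Let $\Pi(k)=\prod_{i<j}\cP(2)$. These spaces form an operad in the homotopy category, a variant of the choose-two operad of \cite{Sinha}. In a composite $x\circ_ly$, a pair of inputs that both belong to $y$ takes its coordinate from $y$. Any other pair takes the coordinate of its image in $x$. Permutations act by relabelling, using $\sigma$ on the pairs whose order is reversed. The homology operad $\rH_*(\Pi)$ depends only on the coalgebra $h(2)$ and its involution.

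The maps $\pi_{ij}$ give a map of operads $\Phi:h\to\rH_*(\Pi)$, which is an isomorphism in arities at most two. Since $q$ is injective, the map $h(k+1)\to h(k)\otimes h(2)^{\otimes k}$ induced by $\partial$ and the $\pi_{i,k+1}$ is injective. By induction, $\Phi$ is injective.

Since $s$ is surjective, and $s_1(-,y)$ is a section of $\partial$ for any point $y$, the group $h(k+1)$ is spanned by composites of $h(k)$ with $h(2)$. So $h$ is isomorphic to the suboperad of $\rH_*(\Pi)$ generated in arities at most two. The same holds for $\rE_n$, by Example \ref{ex:discs}. Together with Step 2, this proves (1) and (2).

\smallskip
\noindent\textbf{Step 4: the converse.} Under the hypotheses of (3), $E\cong\ZZ$, and $N(k)$ is free of rank $(k+1)!-k!=k\cdot k!$. By \eqref{e:sq}, $q$ is a surjection between free abelian groups of the same finite rank, so it is an isomorphism.

The fibers of \eqref{e:param} therefore form a local system of uniformly bounded below spectra on $\cP(k)$, whose colimit is acyclic. Since $\cP(k)$ is simply connected, the lowest nonzero homotopy group of such a system would appear in the homology of its colimit. So the fibers vanish, and Theorem \ref{t:criterion} applies. The twist $\Sigma^\infty S\cP(2)$ is connective and has the integral homology of $\bS^n$, so it is $\bS^n$.
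\end{proof}

\begin{rem}
The twist need not be a sphere, and $n$ can depend on the field. For $m\ge3$, the rationalization of $\rE_m$ satisfies \eqref{e:Q}, and its twist is the rational $m$-sphere.
\end{rem}

\subsection{The unstable principle}

The maps $s_i$ lie over $\cP(k)$, so they restrict to maps $\cP(2)\to\Ext(\mu)$.

\begin{dfn}
A reduced operad $\cP$ is \textbf{coherent} if, for every $k$ and $\mu\in\cP(k)$, the following square is a pushout of spaces:
\begin{equation}\label{e:coh}
\begin{tikzcd}
\coprod_{i=1}^k\cP(2)\ar[r,"(s_i)"]\ar[d]&\Ext(\mu)\ar[d]\\
\coprod_{i=1}^k*\ar[r]&*.
\end{tikzcd}
\end{equation}
\end{dfn}

This is modelled on the case of Lurie's condition \cite[3.3.1.9]{HA} in which $\mu$ is composed with nullary operations. The operad $\rE_n$ is coherent: here $s_i$ is a small sphere around the $i$th point, and filling in these spheres gives $\RR^n$.

\begin{thm}\label{t:unstable}
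Let $\cP$ be a coherent reduced operad. For every $\cV$ and every $\cP_\cV$-bimodule $M$ under $\cP_\cV$, there is a natural fiber sequence
\[ \Map_*\bigl(S\cP(2),\Map_{\BMod(\cP_\cV)}(\cP_\cV,M)\bigr)\lrar\Map_{\IbMod(\cP_\cV)}(\cP_\cV,\rho M)\lrar\Map_\cV(\one,M(0)), \]
where the fiber is taken over the image of $\mu_0$.
\end{thm}
\begin{proof}
Put $T=S\cP(2)$, and let $Z$ be the pushout of $\cP\leftarrow\Ind\Free(\mu_0)\to\Ind\cP$ in $\BMod(\cP)_{\cP/}$. For $\cV=\cS$, the fiber of the second map is corepresented by $Z$, and the first term by $T\otimes\cP$. It suffices to prove that $Z\simeq T\otimes\cP$ under $\cP$. The general case then follows by base change, using Lemma \ref{l:BC}.

\smallskip
\noindent\textbf{Step 1: the underlying left module of $Z$.} For a space $X$, let $X\langle j\rangle$ be the collection with $X$ in arity $j\in\{0,1\}$. Since $\cP(1)\simeq*$, there is a commutative square of infinitesimal left modules
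\[
\begin{tikzcd}
\cP\circ_{(1)}\cP(2)\langle1\rangle\ar[r]\ar[d]&\cP\circ_{(1)}*\langle0\rangle\ar[d]\\
\cP\circ_{(1)}*\langle1\rangle\ar[r]&\cP.
\end{tikzcd}
\]
The upper right corner underlies $\Free(\mu_0)$. Its arity one part is $\cP(2)$, which defines the top map. The fiber of this square over $\mu\in\cP(k)$ is \eqref{e:coh}, so the square is a pushout.

Let $M$ be a left module under $\cP$. A map of infinitesimal left modules $\cP\to\rho M$ thus consists of points $m_0\in M(0)$ and $m_1\in M(1)$, together with a homotopy from the map $\cP(2)\to M(1)$, $\nu\mapsto\nu\circ_2m_0$, to the constant map at $m_1$. When $m_0$ is the image of $\mu_0$, the former map factors through $\cP(1)\simeq*$. The remaining data then form a pointed map $T\to M(1)$. By Lemmas \ref{l:forget} and \ref{l:BC}, it follows that $UZ$ is the free left module $\cP\circ T\langle1\rangle$.

\smallskip
\noindent\textbf{Step 2: the comparison map.} Let $G:\Tw(\cP)\to\cS_*$ be the additive functor corresponding to $\rho(T\otimes\cP)$, as in Lemma \ref{l:Fadd}. Since $G$ is normalized, sections of $\rho(T\otimes\cP)\to\cP$ are the same as pointed maps $S\Ext\to G$. The functor $S\Ext$ is normalized and $\Tw_1$ is contractible. So Lemma \ref{l:additive} identifies these maps with
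\[ \Map_*\bigl(S\Ext(\id),G(\id)\bigr)=\Map_*(T,T). \]

Take the section corresponding to the identity of $T$. As $(T\otimes\cP)(0)$ is contractible, it determines a map $Z\to T\otimes\cP$ under $\cP$. By Step 1, the restriction of this map to the generators $T$ of $UZ$ is given by the value of the section at $\id$, together with the homotopy on $\Ext(\id)=\cP(2)$. This is the identity of $T$, by our choice. Both underlying left modules are free on $T$, so the map is an equivalence.
\end{proof}

\begin{cor}\label{c:En}
Theorem \ref{t:D} holds.
\end{cor}
\begin{proof}
Apply Theorem \ref{t:unstable} to $\cP=\rE_n$ and $M=f^*\cQ$, noting that $S\rE_n(2)\simeq S^n$. Since $n\ge1$, Theorem \ref{t:loop} identifies $\Omega^n\Map_{\BMod(\rE_n)}(\rE_n,f^*\cQ)$ with $\Omega^{n+1}\Map_{\Op(\cV)}(\rE_n,\cQ)$.
\end{proof}

\begin{rem}
If $\cP$ is coherent, the maps $s_i$ induce an isomorphism $\widetilde\rH_*(\cP(2))^{\oplus k}\cong\widetilde\rH_*(\Ext(\mu))$, and \eqref{e:Q} is its inverse. By Theorem \ref{t:rigid}, every coherent reduced operad therefore has the homology of some $\rE_n$ over each field. Ducoulombier and Turchin \cite[\S1.5]{DT} define coherence differently, and ask whether there are examples other than the little discs. For the notion used here, homology with field coefficients cannot detect any.
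\end{rem}

\begin{thebibliography}{99}

\bibitem{CH} H. Chu and R. Haugseng, \emph{Enriched $\infty$-operads}, Adv. Math. 361 (2020); arXiv:1707.08049.

\bibitem{Cohen} F. R. Cohen, \emph{The homology of $\mathcal C_{n+1}$-spaces, $n\ge0$}, in: The homology of iterated loop spaces, Lecture Notes in Math. 533, Springer (1976).

\bibitem{Du} J. Ducoulombier, \emph{Delooping derived mapping spaces of bimodules over an operad}, arXiv:1704.07062.

\bibitem{DT} J. Ducoulombier and V. Turchin, \emph{Delooping the functor calculus tower}, Proc. Lond. Math. Soc. 124 (2022) 772--853.

\bibitem{DTW} J. Ducoulombier, V. Turchin and T. Willwacher, \emph{On the delooping of (framed) embedding spaces}, arXiv:1811.12816.

\bibitem{DH} W. G. Dwyer and K. Hess, \emph{Long knots and maps between operads}, Geom. Topol. 16 (2012) 919--955.

\bibitem{FN} E. Fadell and L. Neuwirth, \emph{Configuration spaces}, Math. Scand. 10 (1962) 111--118.

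\bibitem{Francis} J. Francis, \emph{The tangent complex and Hochschild cohomology of $E_n$-rings}, Compos. Math. 149 (2013) 430--480.

\bibitem{HH} Y. Harpaz and T. Hoang, \emph{Deformation theory and cotangent complex of dg operads}, arXiv:2602.07353.

\bibitem{HNPcot} Y. Harpaz, J. Nuiten and M. Prasma, \emph{The abstract cotangent complex and Quillen cohomology of enriched categories}, J. Topol. 11 (2018) 752--798.

\bibitem{HNPalg} Y. Harpaz, J. Nuiten and M. Prasma, \emph{Tangent categories of algebras over operads}, Israel J. Math. 234 (2019) 691--742.

\bibitem{HNPk} Y. Harpaz, J. Nuiten and M. Prasma, \emph{On $k$-invariants for $(\infty,n)$-categories}, arXiv:2011.12723.

\bibitem{Hau} R. Haugseng, \emph{$\infty$-operads via symmetric sequences}, Math. Z. (2022); arXiv:1708.09632.

\bibitem{Hoang} T. Hoang, \emph{Quillen cohomology of enriched operads}, first posted on arXiv in May 2020.

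\bibitem{Hoang1} T. Hoang, \emph{Hochschild and cotangent complexes of operadic algebras}, arXiv:2312.16504.

\bibitem{Hoang2} T. Hoang, \emph{Mapping spaces between operads in relation to bimodules}, arXiv:2312.07906.

\bibitem{HA} J. Lurie, \emph{Higher algebra}, version of September 2017.

\bibitem{Quillen} D. Quillen, \emph{Homotopical algebra}, Lecture Notes in Math. 43, Springer (1967).

\bibitem{Sinha} D. Sinha, \emph{Operads and knot spaces}, J. Amer. Math. Soc. 19 (2006) 461--486.

\end{thebibliography}

\end{document}
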